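# Regularity and uniqueness of fermion quantum states on Kerr space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Dirac field of arbitrary mass on any rotating, non-extremal Kerr black hole. For each of the six states proposed by Casals, Dolan, Nolan, Ottewill and Winstanley, we determine exactly where in the exterior, and on which horizon, it is Hadamard. Their "Hartle-Hawking" state extends to a pure state on the Kruskal manifold, which is Hadamard everywhere except on and outside the speed-of-light surfaces. It is the only invariant state that is Hadamard at even one point of the bifurcation sphere. This gives a fermionic Kay-Wald theorem, with no super-radiance or quasi-free assumption. We also prove that the Unruh state is Hadamard for massive fermions, a property previously established only in the massless case.

## I. INTRODUCTION

A quantum field on a black hole background has no preferred vacuum, so its states are judged by their symmetries and their regularity. The accepted regularity requirement is the Hadamard condition [2,3], under which the renormalized stress-energy tensor is defined. On a Kerr black hole the two criteria compete, since no Killing vector is time-like throughout the exterior.

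Casals *et al.* [1] used mode expansions to define six states of a massless fermion field on Kerr. Three are "past" states: Boulware $|B^-\rangle$, Unruh $|U^-\rangle$ and Candelas-Chrzanowski-Howard $|CCH^-\rangle$. The others are a "Boulware" state $|B\rangle$, a rotating vacuum $|\tilde B\rangle$ and a "Hartle-Hawking" state $|H\rangle$. Numerical mode sums indicated that $|B\rangle$ is singular in the ergosphere, and that $|H\rangle$ and $|\tilde B\rangle$ are singular outside the speed-of-light surface. The behaviour on the horizons was left conjectural, as was a fermionic version of the Kay-Wald theorem.

The closest rigorous results are the following.

- For scalar fields, Kay and Wald [4] (see also [5]) proved a uniqueness theorem on bifurcate Killing horizons. Assuming a super-radiance property, they deduced that Kerr has no invariant Hadamard state. Sanders [6] and Gérard [7] constructed the scalar Hartle-Hawking state when the horizon Killing vector is time-like in the whole exterior.
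- Gérard, Häfner and Wrochna [8] proved that the Unruh state of massless fermions is Hadamard for slow rotation. Häfner and Klein extended this to all non-extremal black holes [9], and have since treated bosonic Teukolsky fields [10]. The massive fermionic state was constructed in the exterior in [11]. Its Hadamard property is left open in [8,9], whose method needs conformal invariance at null infinity.
- Pinamonti, Sanders and Verch [12] showed that a thermal state cannot be Hadamard where the Killing vector defining it is space-like. They do not exclude invariant states which are not assumed thermal.

We prove three results, for every mass $\mu\ge0$ and all $0<a<M$. First, $|H\rangle$ has an explicit extension through the bifurcate horizon, and we find its exact Hadamard region, together with those of $|B\rangle$ and $|\tilde B\rangle$. Secondly, the three past states are Hadamard in the exterior, and $|U^-\rangle$ and $|CCH^-\rangle$ remain so inside the black hole. Thirdly, an invariant state in the exterior which is regular at just two suitable points, one on each horizon, has the two-point function of $|H\rangle$.

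Section II sets up the geometry and the classical field, and Sec. III defines the states. Their regularity is established in Sec. IV (Theorem 1) and uniqueness in Sec. V (Theorem 2). Section VI draws the consequences for each state, and Sec. VII contains our discussion. Two longer proofs are placed in appendices.

## II. SPIN-1/2 PARTICLES ON KERR

### A. Kerr geometry

We use signature $(-+++)$ and Boyer-Lindquist co-ordinates $(t,r,\theta,\varphi)$, with
$$\Delta=r^2-2Mr+a^2=(r-r_H)(r-r_-),\qquad \Sigma=r^2+a^2\cos^2\theta .$$
The relevant Killing vectors are $\xi=\partial_t$ and $\zeta=\xi+\Omega_H\partial_\varphi$, where $\Omega_H=a/(r_H^2+a^2)$. The vector $\xi$ is time-like outside the stationary limit surface. The vector $\zeta$ is time-like between the horizon and the speed-of-light surface. We write $\kappa$ for the surface gravity and $\beta=2\pi/\kappa$.

The Kruskal extension $\mathcal M=\mathbb R^2\times S^2$ has co-ordinates $(U,V,\theta,\varphi-\Omega_Ht)$ [13]. Its metric is analytic and invariant under $(U,V)\to(-U,-V)$, and
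$$\zeta=\kappa(V\partial_V-U\partial_U).$$
The two exteriors are region I, $\{U<0<V\}$, and region IV, $\{V<0<U\}$. The surface $S_0=\{U+V=0\}$ is a space-like Cauchy surface ([8], Proposition C.12, where $U$ has the opposite sign).

The null hypersurfaces $\mathcal H_1=\{V=0\}$ and $\mathcal H_2=\{U=0\}$ have future-increasing affine parameters $U$ and $V$ respectively. They contain the past and future horizons $\mathcal H^-=\{V=0,\,U<0\}$ and $\mathcal H^+=\{U=0,\,V>0\}$ of region I. They meet in the bifurcation sphere $\mathcal B$, on which $g^{UU}=g^{VV}=0>g^{UV}$.

For a null geodesic $\Gamma$ with future-directed momentum $p$ and a Killing vector $X$, put $E_X=-g(p,X)$. The positivity in case (iii) below is the geometric ingredient of [9]; we include a short proof.

**Lemma 1.** *Followed to the past, a null geodesic in region I behaves in one of three ways:*

*(i) it crosses $\mathcal H^-$ transversally, and $E_\zeta>0$;*

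*(ii) $r\to\infty$, and $E_\xi>0$;*

*(iii) $r$ stays in a compact subset of $(r_H,\infty)$, and both $E_\xi>0$ and $E_\zeta>0$.*

*Proof.* Put $E=E_\xi$ and $L=p_\varphi$. Carter's radial equation [13] is
$$\Sigma^2\dot r^2=\mathcal R(r)=K^2-\mathcal Q\Delta,\qquad K(r)=(r^2+a^2)E-aL,$$
with the constant $\mathcal Q=p_\theta^2+(aE\sin\theta-L/\sin\theta)^2\ge0$. Along the geodesic $K>0$, because $(r^2+a^2)\partial_t+a\partial_\varphi$ is time-like and future-directed. Also $K(r_H)=(r_H^2+a^2)E_\zeta$. If $\mathcal Q=0$, then $K=E(r^2+a^2\cos^2\theta_0)$ for some $\theta_0$, so $K$ and $\mathcal R$ are positive for all $r>0$.

The radial motion is periodic or eventually monotonic. If $r\to\infty$, then $E>0$ since $\xi$ is eventually time-like.

If $r\to r_H$, then $K(r_H)\ge0$. Equality would force $\mathcal Q>0$, and hence $\mathcal R<0$ just outside $r_H$. So $K(r_H)>0$, and $r_H$ is reached at finite affine parameter. The outgoing Kerr co-ordinates have finite limits there, because $(K-\sqrt{\mathcal R})/\Delta=\mathcal Q/(K+\sqrt{\mathcal R})$ is bounded. This is case (i).

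Otherwise $\mathcal R$ has zeros $r_1\le r_2$ in $(r_H,\infty)$ with $\mathcal R'(r_1)\ge0\ge\mathcal R'(r_2)$. These are two turning points or one double zero. At each of them $K=\sqrt{\mathcal Q\Delta}>0$ and
$$\mathcal R'=2K\left[2rE-K(r-M)/\Delta\right].$$
The inequality at $r_1$ gives $E>0$. The inequality at $r_2$ gives
$$K(r_H)=K(r_2)-(r_2^2-r_H^2)E\ge K(r_2)\left[1-\frac{r_2+r_H}{2r_2}\,\frac{r_2-M}{r_2-r_-}\right]>0.\qquad\blacksquare$$

### B. Formalism for fermions

The Dirac operator is $D=\gamma^\nu\nabla_\nu-\mu$. We write $\gamma(k)$ for Clifford multiplication by a vector or covector $k$, and $\Theta$ for the indicator function of $(0,\infty)$.

Let $\mathfrak h$ be the Hilbert space of solutions of $D\psi=0$ with square-integrable data on $S_0$. Its inner product $\langle\cdot,\cdot\rangle$ is the flux of the conserved current, and it embeds continuously in $L^2_{\rm loc}(\mathcal M)$. Splitting the data at $\mathcal B$ gives $\mathfrak h=\mathfrak h_{\rm I}\oplus\mathfrak h_{\rm IV}$. Let $\varepsilon$ be the operator equal to $+1$ on $\mathfrak h_{\rm I}$ and $-1$ on $\mathfrak h_{\rm IV}$.

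The flow of $X=\xi$ or $\zeta$ acts unitarily as $e^{-ish_X}$. The generators $h_\xi$ and $h_\zeta$ commute with each other and with $\varepsilon$. On separated modes they equal $\omega$ and $\tilde\omega=\omega-m\Omega_H$.

Let $G=G_{\rm ret}-G_{\rm adv}$ be the causal propagator. Let $(f,\psi)$ be the space-time integral of $\bar f\psi$, with its constant phase chosen so that
$$\langle Gf,\psi\rangle=(f,\psi).\tag{2.1}$$
The flux through a hypersurface $\{z=0\}$, with $z$ increasing to the future, is then $(\delta(z)\gamma(dz)\phi,\psi)$. By (2.1), $G$ is bounded from $L^2$ spinors with fixed compact support into $\mathfrak h$. Also $GD=0$ on compactly supported distributions.

### C. Solutions and their horizon data

Take orthonormal frames on $\mathcal B$ with $e_0,e_1$ normal to $\mathcal B$. Parallel transport them along the rays $s\mapsto(sU,sV)$ at fixed angles. The flow of $\zeta$ and the reflection $(U,V)\to(-U,-V)$ map rays to rays. In these frames the flow is therefore a constant boost, and the reflection reverses $e_0,e_1$ and fixes $e_2,e_3$. Consequently
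$$(R\psi)(U,V)=\pm\tilde\gamma^0\tilde\gamma^1\,\psi(-U,-V),$$
with $\tilde\gamma^a$ the flat-space matrices, commutes with $D$ for any mass. It preserves the flux through $S_0$, so it is a unitary involution of $\mathfrak h$. It commutes with $h_\zeta$ and anticommutes with $\varepsilon$.

On $\mathcal B$, the eigenspaces of $\tilde\gamma^0\tilde\gamma^1$ are $\ker\gamma(dU)$ and $\ker\gamma(dV)$. The flux of $\psi$ through $\mathcal H_1$ involves only the component of $\psi|_{\mathcal H_1}$ in the first of these, which we call $T_1\psi$. The flux is $\|T_1\psi\|^2$ in $L^2(\mathbb R_U\times\mathcal B)$, with a weight independent of $U$, because $\partial_U$ is parallel along the generators. The other eigenspace defines $T_2\psi$ on $\mathcal H_2$. Since the current is conserved and causal, $T_1$ and $T_2$ extend to contractions on $\mathfrak h$.

Let $\rho$ denote reflection of the affine parameter. With the appropriate sign in $R$,
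$$\begin{aligned}
T_2h_\zeta&=i\kappa(V\partial_V+\tfrac12)T_2, & T_2\varepsilon&={\rm sgn}(V)\,T_2, & T_2R&=\rho T_2,\\
T_1h_\zeta&=-i\kappa(U\partial_U+\tfrac12)T_1,\quad & T_1\varepsilon&=-{\rm sgn}(U)\,T_1,\quad & T_1R&=-\rho T_1 .
\end{aligned}\tag{2.2}$$
The middle relations express causal propagation. The signs in the last column differ because $T_1$ and $T_2$ take values in opposite eigenspaces.

Write $s[w]=\delta(V)\gamma(dV)w$. For all $\psi\in\mathfrak h$ and all $w\in C_c^\infty(\mathcal H_1)$,
$$D\big(\Theta(V)\psi\big)=s[T_1\psi],\qquad T_1^*w=Gs[w].\tag{2.3}$$
The first identity holds for smooth solutions and extends by continuity. The second follows from (2.1).

**Lemma 2.** $T_1T_1^*=1$ *and* $T_2T_2^*=1$.

The proof is in Appendix A. It follows that $\Pi=T_1^*T_1$ is an orthogonal projection. It commutes with $\varepsilon$, $h_\zeta$ and $h_\xi$, since $T_1$ intertwines the symmetries.

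## III. QUANTUM STATES OF FERMIONS ON KERR

### A. The Hadamard condition

The field algebra is generated by operators $\hat a(\phi)$, $\phi\in\mathfrak h$, with the canonical anti-commutation relations. Every state has a *covariance* $0\le C\le1$, defined by $\langle\hat a(\phi)\hat a(\phi')^\dagger\rangle=\langle\phi,C\phi'\rangle$. Every such $C$ defines a gauge-invariant quasi-free state. If $C$ is a projection, the corresponding Fock vacuum is the only state with that covariance. States on region I have covariances on $\mathfrak h_{\rm I}$.

Put $C^+=C$ and $C^-=1-C$. The two-point functions are $\lambda^\pm(f,f')=\langle Gf,C^\pm Gf'\rangle$. Let $\mathcal N^\pm$ be the set of covectors $\pm g(p,\cdot)$ with $p$ future-directed and null. The state is *Hadamard* on an open set if ${\rm WF}'(\lambda^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm$ there [2,3]. It is Hadamard *at a point* if this holds on some neighbourhood of the point.

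For a bounded operator $Q\ge0$, define
$$W(Q)=\bigcup_{\psi\in\mathfrak h}{\rm WF}(Q^{1/2}\psi).$$
By (2.1), $\|Q^{1/2}Gf\|=\sup_{\|\psi\|\le1}|(f,Q^{1/2}\psi)|$. The uniform boundedness principle then shows that the closure of $W(Q)$ is the set of directions in which $\|Q^{1/2}G(fe^{i\lambda k\cdot x})\|$ is not rapidly decreasing in $\lambda$. Outside that closure the decay is locally uniform in $k$.

Combined with the Hilbert-space form of the Hadamard condition [14], this gives the criterion used in [8]:
$$C\text{ is Hadamard on an open set}\iff W(C^\pm)\subset\mathcal N^\pm\text{ over that set}.\tag{3.1}$$

For a null geodesic $\Gamma$, let $\Gamma^\pm\subset\mathcal N^\pm$ be the set of positive multiples of $\pm g(p,\cdot)$ along it. We use three standard facts.

- **(W1)** $W(Q)$ is a union of sets $\Gamma^\pm$, by propagation of singularities [15].
- **(W2)** If $Q\le Q_1+Q_2$, then $W(Q)\subset W(Q_1)\cup W(Q_2)$. Indeed ${\rm Ran}\,Q^{1/2}\subset{\rm Ran}\,Q_1^{1/2}+{\rm Ran}\,Q_2^{1/2}$, by Douglas's lemma [16]. The same lemma shows that over region I, $W(Q)$ depends only on the compression of $Q$ to $\mathfrak h_{\rm I}$.
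- **(W3)** $W(1)$ is dense in $\mathcal N^+\cup\mathcal N^-$, since $G$ is singular in every null direction [3].

We call $C$ *good along* $\Gamma$ if $\Gamma^\mp\cap W(C^\pm)=\emptyset$ for both signs. By (3.1), a state is Hadamard on an open set exactly when it is good along every null geodesic meeting that set.

### B. States in the exterior

Let $F_\beta(s)=(1+e^{-\beta s})^{-1}$. On $\mathfrak h_{\rm I}$ define
$$C[F_1,F_2]=\Pi F_1(h_\zeta)+(1-\Pi)F_2(h_\xi).$$
The six states have covariances
$$\begin{aligned}
C_{B^-}&=C[\Theta,\Theta],\quad & C_{U^-}&=C[F_\beta,\Theta],\quad & C_{CCH^-}&=C[F_\beta,F_\beta],\\
C_B&=\Theta(h_\xi), & C_{\tilde B}&=\Theta(h_\zeta), & C_H&=F_\beta(h_\zeta).
\end{aligned}\tag{3.2}$$
For $\mu=0$, the operators $\Pi$ and $1-\Pi$ project onto the "up" and "in" modes [8], and (3.2) restates the mode sums of [1]. For $\mu>0$, Eq. (3.2) is our definition. It gives the usual massive Unruh state, since horizon scattering data are still traces [8]. No scattering theory is used in our proofs.

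### C. Extension through the horizon

Thermo-field doubling [17] suggests the operator
$$\hat C_H=\tfrac12\left[1+\tanh(\beta h_\zeta/2)\,\varepsilon+i\,{\rm sech}(\beta h_\zeta/2)\,R\varepsilon\right]\tag{3.3}$$
on $\mathfrak h$. The operators $\varepsilon$ and $iR\varepsilon$ are anticommuting self-adjoint involutions which commute with $h_\zeta$. Hence $\hat C_H$ is a projection, and it defines a pure invariant state. Its compression to $\mathfrak h_{\rm I}$ is $C_H$, and its compression to $\mathfrak h_{\rm IV}$ is $F_\beta(-h_\zeta)$.

On either horizon, let $P_+$ project onto functions of positive frequency in the affine parameter. These are superpositions of $e^{-i\nu U}$, or of $e^{-i\nu V}$, with $\nu>0$.

**Lemma 3.** $T_j\hat C_H=P_+T_j$ *for* $j=1,2$.

*Proof.* The generalized eigenspace of $i\kappa(V\partial_V+\frac12)$ with eigenvalue $\omega$ has the basis $\Theta(\pm V)|V|^{-1/2-i\omega/\kappa}$. Its positive-frequency element is $(V-i0)^{-1/2-i\omega/\kappa}$, with components $(1,ie^{-\beta\omega/2})$. So on this eigenspace
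$$2P_+-1=\tanh(\beta\omega/2)\,{\rm sgn}(V)+i\,{\rm sech}(\beta\omega/2)\,\rho\,{\rm sgn}(V).$$
With (2.2), this proves the claim for $j=2$. For $j=1$, each of $h_\zeta$, $\varepsilon$ and $R$ carries an extra minus sign in (2.2), and these signs cancel in (3.3). $\blacksquare$

In particular $\Pi\hat C_H=T_1^*P_+T_1$, so $\Pi$ commutes with $\hat C_H$. We extend $|U^-\rangle$ and $|CCH^-\rangle$ to $\mathcal M$ by
$$\hat C=\Pi\hat C_H+(1-\Pi)F(h_\xi),\tag{3.4}$$
with $F=\Theta$ and $F=F_\beta$ respectively.

## IV. REGULARITY OF THE QUANTUM STATES

**Theorem 1.** *Let $0<a<M$ and $\mu\ge0$.*

*(a) The state $\hat C_H$ is Hadamard at every point of $\mathcal M$ except the points of regions I and IV where $\zeta$ is not time-like. At those points it is not Hadamard.*

*(b) The state $|B\rangle$ is Hadamard at a point of region I if and only if $\xi$ is time-like there. The same holds for $|\tilde B\rangle$ with $\zeta$ in place of $\xi$.*

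*(c) The state $|B^-\rangle$ is Hadamard throughout region I. The extensions (3.4) of $|U^-\rangle$ and $|CCH^-\rangle$ are Hadamard on $\{V>0\}$, which comprises region I, $\mathcal H^+$ and the black hole interior.*

### A. Three estimates

The first estimate goes back to Sahlmann and Verch [18]; see also [8].

**Lemma 4.** *Let $X=\xi$ or $\zeta$. Let $F\ge0$ be bounded and rapidly decreasing as $s\to\pm\infty$, for one choice of sign. Over regions I and IV, $W(F(h_X))$ contains no covector $k$ with $\mp k(X)>0$.*

*Proof.* Use co-ordinates $(t,y)$ and a frame in which $X$ acts as $\partial_t$. The Fourier transform of $F(h_X)^{1/2}\psi$, localized by $b(t)c(y)$ and evaluated at $k=-\omega\,dt+\eta\cdot dy$, is bounded by
$${\rm const}\cdot\|\psi\|\,\sup_s\,|\hat b(s-\omega)|\,F(s)^{1/2}.$$
This decreases rapidly as $\omega=-k(X)\to\pm\infty$. $\blacksquare$

In particular, $\Theta(h_X)$ and $F_\beta(h_X)$ are good along every geodesic in region I with $E_X>0$.

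The second estimate reads off singularities from horizon data, as in [8]. Identity (2.3) gives a short proof which is insensitive to the mass.

**Lemma 5.** *Let $\Gamma$ cross $\mathcal H_j$ transversally. If $T_jC=P_+T_j$, then $C$ is good along $\Gamma$. If $j=1$, then also $\Gamma^\pm\cap W(1-\Pi)=\emptyset$.*

*Proof.* Take $j=1$; the other case is symmetric. Let $k$ be a covector of $\Gamma^+\cup\Gamma^-$ at the crossing point. Then $k(\partial_U)<0$ on $\Gamma^+$ and $k(\partial_U)>0$ on $\Gamma^-$.

Suppose that the restriction of $k$ to $\mathcal H_1$ is not in ${\rm WF}(T_1\psi)$. Then $k\notin{\rm WF}(s[T_1\psi])$. By (2.3), singularities of $\Theta(V)\psi$ propagate along the geodesic through the crossing point. There are none in $V<0$, where this distribution vanishes. Hence there are none in $V>0$, where it equals $\psi$. Thus $k\notin{\rm WF}(\psi)$.

Now $T_1C^{1/2}=P_+T_1$, and functions in the range of $P_+$ have no singular covector with $k(\partial_U)>0$. Likewise $T_1(1-C)^{1/2}=(1-P_+)T_1$ excludes $k(\partial_U)<0$. Finally, $T_1(1-\Pi)=0$ by Lemma 2. $\blacksquare$

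The third estimate replaces the use of null infinity. It says that solutions emerging from the past horizon carry no singularities inwards from infinity.

**Proposition 6.** *If $\Gamma$ is as in case (ii) of Lemma 1, then $\Gamma^\pm\cap W(\Pi)=\emptyset$.*

This is proved in Appendix B.

### B. Proof of Theorem 1

*Regularity in (a) and (b).* A null geodesic which meets $\mathcal H_1\cup\mathcal H_2$ crosses at least one of them transversally, since a generator of one crosses the other at $\mathcal B$. By Lemmas 3 and 5, $\hat C_H$ is good along it.

Any other null geodesic meets $S_0$ away from $\mathcal B$, and so lies entirely in region I or entirely in region IV. If it passes through a point of region I where $\zeta$ is time-like, then $E_\zeta>0$ and Lemma 4 applies. In region IV the same argument works with $-\zeta$ in place of $\zeta$. Lemma 4 also gives the regularity claimed in (b).

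*Singularity in (a) and (b).* Let $C=\Theta(h_X)$ or $F_\beta(h_X)$, and suppose that $X$ is space-like at a point of region I. Over any neighbourhood of that point, the covectors of $\mathcal N^+$ with $E_X<0$ form a non-empty open subset of $\mathcal N^+$. By Lemma 4 this subset misses $W(C^+)$. By (W2) and (W3) it therefore meets $W(C^-)$, contradicting (3.1). For thermal states this step is the result of [12].

The Hadamard points form an open set. It therefore remains to show that each point where $X$ is null is a limit of points where $X$ is space-like. If not, $g(X,X)$ has a local maximum there, so $\nabla_XX=-\frac12\nabla g(X,X)=0$ along the orbit through that point. The orbit is then a null geodesic with constant $r$ and $E_X=0$, contradicting Lemma 1(iii). Region IV is treated in the same way.

*Part (c).* Let $C=C[F_1,F_2]$ with $F_1,F_2\in\{\Theta,F_\beta\}$, and put $F^+=F$, $F^-=1-F$. Since all the operators involved commute,
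$$\begin{aligned}
C^\pm&\le F_1^\pm(h_\zeta)+(1-\Pi),\\
C^\pm&\le\Pi+F_2^\pm(h_\xi),\\
C^\pm&\le F_1^\pm(h_\zeta)+F_2^\pm(h_\xi).
\end{aligned}$$
Use these bounds in cases (i), (ii) and (iii) of Lemma 1 respectively. By Lemmas 4 and 5 and Proposition 6, $\Gamma^\mp$ misses $W$ of each term on the right. By (W2), $C$ is good along every null geodesic in region I.

Finally, consider (3.4) and a null geodesic through a point with $V>0$. If it meets $\mathcal H_1$, it does so transversally, and Lemma 5 applies because $T_1\hat C=P_+T_1$. Otherwise it meets $S_0$ in region I, and we have just shown that the state is good along it. $\blacksquare$

## V. UNIQUENESS OF THE "HARTLE-HAWKING" STATE

Call a state on region I *regular* at a point of $\mathcal H^\pm$ if it has an extension to $\mathcal M$ which is Hadamard at that point. The extension need not be invariant, and it may depend on the point. States of a subalgebra always extend, so an extension to a neighbourhood of the point suffices. Call a point of $\mathcal H^+$ and a point of $\mathcal H^-$ *matched* if their generators meet on $\mathcal B$.

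**Theorem 2.** *Let $0<a<M$ and $\mu\ge0$. Consider states, not necessarily quasi-free, whose covariance is invariant under the flow of $\zeta$.*

*(a) If such a state on region I is regular at one pair of matched points, then its covariance is $C_H$. It is therefore not Hadamard at any point on or outside the speed-of-light surface.*

*(b) If such a state on $\mathcal M$ is Hadamard at one point of $\mathcal B$, or at one pair of matched points, then it is the pure state $\hat C_H$.*

*In particular, no invariant state is Hadamard on all of $\mathcal M$.*

The proof has two steps. Scaling limits at the horizons fix the covariance on two subspaces, and unique continuation shows that these span a dense subspace. The use of scaling limits follows Kay and Wald [4] and Fredenhagen and Haag [19]; see [20] for a recent application to the scalar Unruh state. Holmgren's theorem also appears in the analysis of [4].

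### A. The scaling limit

For horizon data $w$ and $\tau>0$, put $w_\tau(U)=\tau^{-1/2}w(U/\tau)$.

**Lemma 7.** *Let a covariance $C$ on $\mathfrak h$ be Hadamard at a point of the generator of $\mathcal H_2$ through $b\in\mathcal B$. Then $b$ has a neighbourhood $O\subset\mathcal B$ such that*
$$\lim_{\tau\to0}\|(C-\hat C_H)T_1^*w_\tau\|=0\qquad\text{for all }w\in L^2(\mathbb R\times O).$$
*The same holds with the two horizons exchanged.*

*Proof.* The state is good along all null geodesics close to that generator, whose covector at $b$ is $-dU\in\mathcal N^+$. So we can choose $O$ such that, at each point of $O$, the covector $\mp dU$ lies outside the closure of $W(C^\mp)$.

By density and linearity we may take $w=u(U)v$. Here $v\in C_c^\infty(O)$ takes values in $\ker\gamma(dU)|_{\mathcal B}$, and $u=\int\hat u(k_1)e^{ik_1U}dk_1$ with $\hat u$ smooth and compactly supported in one open half-line. Suppose that this is $k_1<0$; the other case is identical with $C^+$ in place of $C^-$. Then $P_+w=w$, so $\hat C_HT_1^*w_\tau=T_1^*w_\tau$ by Lemma 3. We must show that $C^-T_1^*w_\tau\to0$.

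Choose a Schwartz function $j$ with integral one and compactly supported Fourier transform. Put $J(V)=\int_{-\infty}^Vj$, so that $J-\Theta$ is rapidly decreasing. Let $c(U,V)$ be a cut-off equal to one near the origin. Extend $w_\tau$ independently of $V$, using the frames of Sec. II C. Then
$$D\big\{[J(V/\tau)-\Theta(V)]\,c\,w_\tau\big\}=f_\tau-s[cw_\tau]+e_\tau,$$
where
$$f_\tau=\tau^{-1}j(V/\tau)\,\gamma(dV)\,c\,w_\tau,\qquad e_\tau=[J(V/\tau)-\Theta(V)]\,D(cw_\tau).$$
Applying $G$ and using (2.3) gives
$$T_1^*(cw_\tau)=Gf_\tau+Ge_\tau .$$

The largest term in $D(cw_\tau)$ is $\tau^{-3/2}c\,u'(U/\tau)\gamma(dU)v$, and $\gamma(dU)v=O(|U|+|V|)$. Hence, for every $N$,
$$|e_\tau|\le C_N\,\tau^{-1/2}\big(1+|U|/\tau+|V|/\tau\big)^{-N}.$$
Thus $\|Ge_\tau\|\le{\rm const}\,\|e_\tau\|_{L^2}=O(\tau^{1/2})$. Also $\|(1-c)w_\tau\|\to0$.

The spinor $\tau^{3/2}f_\tau$ is a superposition of the waves $e^{i(k_1U+k_2V)/\tau}\gamma(dV)\,c\,v$, over a fixed compact set of $(k_1,k_2)$ with $k_1<0$. On $\mathcal B$, the covector $k_1dU+k_2dV$ is null only when $k_2=0$, and it is then a positive multiple of $-dU$. So over ${\rm supp}\,v$ all these covectors lie outside the closure of $W(C^-)$. By compactness this persists over the support of $cv$, provided that $c$ has small support. Therefore $\|(C^-)^{1/2}Gf_\tau\|=O(\tau^\infty)$, which completes the proof. $\blacksquare$

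### B. Unique continuation

**Lemma 8.** *Let $O\subset\mathcal B$ be open and non-empty. If $T_1\psi$ and $T_2\psi$ both vanish on $\mathbb R\times O$, then $\psi=0$.*

*Proof.* We use Holmgren's theorem [21]: for a system with analytic coefficients, a distributional solution which vanishes on one side of a non-characteristic hypersurface vanishes near that hypersurface. For $D$, time-like hypersurfaces are non-characteristic.

The solutions in question form a closed subspace $Z\subset\mathfrak h$, invariant under the flow of $\zeta$. Fix a countable base of open sets. For each basic set on which not all elements of $Z$ vanish, the elements which do vanish form a proper closed subspace. By Baire's theorem, some $\psi\in Z$ avoids all these subspaces. Its support contains that of every element of $Z$, and is therefore invariant under the flow.

As in (2.3), $D(\Theta(V)\Theta(-U)\psi)$ is a sum of two horizon terms determined by $T_1\psi$ and $T_2\psi$. So $\Theta(V)\Theta(-U)\psi$ solves the Dirac equation on $\mathbb R^2\times O$. It vanishes for $V<U$, and $\{V=U\}$ is time-like at $\mathcal B$. By Holmgren's theorem it vanishes near each point of $O$.

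Choose $r_0>r_H$ such that $\zeta$ is time-like in the collar $r_H<r<r_0$ of region I. In co-rotating co-ordinates, the support of $\psi$ in region I is $\mathbb R_t\times S$, with $S$ closed in $(r_H,\infty)\times S^2$. We have just seen that $S$ does not fill the collar. If $S$ met the collar, some small co-ordinate ball there would touch $S$ from outside. The product of its boundary with $\mathbb R_t$ is tangent to $\zeta$, hence time-like, and Holmgren's theorem gives a contradiction.

So $S$ misses the collar. If $S$ were non-empty, $r$ would attain a minimum on it. This is again impossible, because the surfaces of constant $r>r_H$ are time-like. Thus $\psi$ vanishes in region I. The same argument applies to region IV, so $\psi=0$ and $Z=\{0\}$. $\blacksquare$

### C. Proof of Theorem 2

By (2.2), $T_1^*w_\tau$ is the image of $T_1^*w$ under the flow of $\zeta$.

In case (b), $C-\hat C_H$ commutes with this flow, so the norm in Lemma 7 is independent of $\tau$ and must vanish. Hence $C=\hat C_H$ on $T_1^*L^2(\mathbb R\times O)$ and on $T_2^*L^2(\mathbb R\times O)$, for a common neighbourhood $O$. By Lemma 8 these subspaces span a dense subspace of $\mathfrak h$. So $C=\hat C_H$, and since this is a projection it determines the state.

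In case (a), apply Lemma 7 to an extension which is Hadamard at the given point of $\mathcal H^+$. Take $w$ supported in $U<0$, so that $T_1^*w_\tau\in\mathfrak h_{\rm I}$. Compressing to $\mathfrak h_{\rm I}$ gives $(C-C_H)T_1^*w_\tau\to0$, in which the extension no longer appears. Invariance then yields
$$C=C_H\quad\text{on }\ T_1^*L^2(\mathbb R_-\times O).\tag{5.1}$$
Regularity at the point of $\mathcal H^-$ gives the same identity on $T_2^*L^2(\mathbb R_+\times O)$. By Lemma 8 and (2.2), these two subspaces span a dense subspace of $\mathfrak h_{\rm I}$. Hence $C=C_H$.

The remaining claims follow from Theorem 1(a), since for $a\ne0$ the vector $\zeta$ is space-like far out in the equatorial plane. $\blacksquare$

## VI. PHYSICAL PROPERTIES OF THE STATES

The two theorems settle the behaviour of all six states on the horizons.

**$|H\rangle$.** This state is regular on both horizons and at the bifurcation sphere. Its singular behaviour beyond the speed-of-light surface is forced: by Theorem 2, every invariant state regular on both horizons shares it. The singularities do not enter the black hole, because they travel along geodesics which never meet a horizon.

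**$|U^-\rangle$ and $|CCH^-\rangle$.** Both are regular at every point of $\mathcal H^+$, and neither is regular at any point of $\mathcal H^-$. Otherwise Theorem 2(a) would contradict Theorem 1(c). Reference [1] conjectured that $|CCH^-\rangle$ is regular on both horizons, although its summary table queries this. The conjecture is false.

**$|B^-\rangle$, $|B\rangle$ and $|\tilde B\rangle$.** None of these is regular at any point of $\mathcal H^+$ or $\mathcal H^-$. Regularity at one point would give (5.1), or its counterpart for $T_2$. The subspace in (5.1) is non-zero by Lemma 2 and is invariant under $C_H$. Each of the three covariances is a projection, so $C_H^2=C_H$ would hold on that subspace. This is impossible because $0<F_\beta<1$.

## VII. DISCUSSION

### A. Summary of results

Table I collects our conclusions, which hold for all $\mu\ge0$ and $0<a<M$.

| State | Hadamard points of region I | Regular on $\mathcal H^+$ | Regular on $\mathcal H^-$ |
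|---|---|---|---|
| $B^-$ | all | nowhere | nowhere |
| $U^-$ | all | everywhere | nowhere |
| $CCH^-$ | all | everywhere | nowhere |
| $B$ | exactly where $\xi$ is time-like | nowhere | nowhere |
| $\tilde B$ | exactly where $\zeta$ is time-like | nowhere | nowhere |
| $H$ | exactly where $\zeta$ is time-like | everywhere | everywhere |

*Table I. Regularity of the six states.*

Wherever two of these states are Hadamard, their two-point functions differ by a smooth kernel. The differences of currents and stress-energy tensors studied in [1] are therefore smooth there.

### B. Bosons and fermions

For scalars, the non-existence argument of [4] rests on super-radiance, which fermions do not exhibit classically. In our proof the obstruction comes from unique continuation. No solution is invisible to both horizons, so regularity there imposes the Hawking temperature on every mode, including those which live mainly beyond the speed-of-light surface. What is special to fermions is the positive inner product. It makes (3.3) a genuine state even though $\zeta$ is not everywhere time-like in the exterior.

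### C. Broader issues

Where the Hadamard condition fails, we have not shown that the stress-energy tensor diverges, nor found a rate. The extremal case is not covered, since we use a bifurcate horizon. On the other hand, Theorem 1(a) and the uniqueness in Theorem 2(b) do not use $a\neq0$. For $a=0$ they give a unique invariant, everywhere Hadamard state of the massive Dirac field on the Schwarzschild-Kruskal manifold.

## APPENDIX A: PROOF OF LEMMA 2

Let $w\in C_c^\infty(\mathcal H_1)$ and $\psi=T_1^*w=Gs[w]$. The retarded and advanced parts of $\psi$ are supported in $V\ge0$ and $V\le0$ respectively. Hence
$$z=\Theta(V)\psi-G_{\rm ret}s[w]$$
is supported in $\mathcal H_1\cap J^+({\rm supp}\,w)$. By (2.3),
$$Dz=s[T_1\psi-w].\tag{A1}$$
Apply $\gamma^\nu\nabla_\nu+\mu$ to (A1). On the left we obtain $(\nabla^\nu\nabla_\nu-\mu^2)z$. On the right no derivative of $\delta(V)$ survives, because $\gamma(dV)^2=g^{VV}$ vanishes at $V=0$.

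Near any compact segment of a generator, write $z=\sum_{n=0}^N\delta^{(n)}(V)z_n$, with distributions $z_n$ on $\mathcal H_1$. On $\mathcal H_1$ the gradient of $V$ is a non-zero multiple of $\partial_U$. The vanishing of the coefficient of $\delta^{(N+1)}(V)$ therefore reads
$$\partial_Uz_N+Yz_N=0$$
for a smooth matrix $Y$. By global hyperbolicity, each generator leaves the closed set $J^+({\rm supp}\,w)$ towards the past. Taking the segment long enough, $z_N$ vanishes near its initial point, and hence along all of it.

Descending in $N$ gives $z=0$. Then (A1) gives $T_1\psi=w$. The lemma follows by density, and the proof for $T_2$ is the same. $\blacksquare$

## APPENDIX B: PROPAGATION FROM INFINITY

We prove Proposition 6 by showing that a high-frequency wave packet on $\Gamma$, evolved backwards in time, never returns to the black hole.

The tool is the minimal velocity estimate of Hunziker, Sigal and Soffer ([22], Theorem 1.1). Let $H$ and $\mathcal A$ be self-adjoint. Suppose that all iterated commutators of $\mathcal A$ with $f(H)$ are bounded, for every $f\in C_c^\infty(\mathbb R)$. Suppose also that $i[H,\mathcal A]\ge\theta>0$ on the spectral subspace of $H$ for an open interval $I$. Then for $g\in C_c^\infty(I)$, $0<\theta'<\theta$, $\tau>0$ and every $N$,
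$$\|1(\mathcal A<\theta'\tau)\,e^{-i\tau H}g(H)\,1(\mathcal A\ge0)\|\le C_N\tau^{-N}.\tag{B1}$$

### 1. A model Hamiltonian

Let $x\in\mathbb R^3$ have polar co-ordinates $(r,\theta,\varphi)$. At large $r$, the metric in the co-ordinates $(t,x)$ differs from the Minkowski metric by terms whose $n$-th derivatives are $O(r^{-1-n})$. Choose a stationary frame with the same fall-off, with time leg normal to the slices of constant $t$. Absorb the square root of the spatial volume density into the spinor.

The norm is then the $L^2(d^3x)$ norm, and $h=h_\xi$ acts at large $r$ as $-iA^j(x)\partial_j+B(x)$. Its coefficients differ from those of the free Dirac Hamiltonian by terms with the same fall-off.

Cut off this difference symmetrically at a large radius $\varrho$. We obtain a self-adjoint operator $H_0=-iA^j\partial_j+B$ on $L^2(\mathbb R^3)$ which agrees with $h$ for $r\ge\varrho$. Its coefficients differ from the free ones by $O(1/\varrho)$, and this remains true after any number of applications of $x\cdot\partial$. For large $\varrho$, the propagation speed is at most 2, and the eigenvalues of $A^j\eta_j$ have modulus at least $|\eta|/2$.

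Fix $\sigma=\pm1$, and put
$$I_\sigma=\{s:\tfrac12<\sigma s<2\},\qquad \mathcal A=i\sigma\big(x\cdot\partial+\tfrac32\big).$$
The symbol of $\mathcal A$ is $-\sigma x\cdot\eta$. For a large parameter $\lambda$,
$$i[-H_0/\lambda,\mathcal A]=\frac\sigma\lambda\Big(H_0+i(x\cdot\partial A^j)\partial_j-B-x\cdot\partial B\Big).$$
On the subspace where $H_0/\lambda\in I_\sigma$, ellipticity bounds this below by $\frac12-O(1/\varrho)-O(1/\lambda)$. Fix $\varrho$ so that the bound is at least $\frac14$ for all large $\lambda$.

The iterated commutators of $\mathcal A$ with $H_0/\lambda$ are bounded relative to $H_0/\lambda$, uniformly in $\lambda$. By the Helffer-Sjöstrand formula, those with $f(H_0/\lambda)$ are uniformly bounded.

Now apply (B1) to the direct sums of $-H_0/\lambda$ and of $\mathcal A-10\varrho\lambda$ over an arbitrary sequence of large values of $\lambda$. This makes the constants independent of $\lambda$. For $g\in C_c^\infty(I_\sigma)$ and $s<0$ we obtain
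$$\big\|1\big(\mathcal A<10\varrho\lambda+\tfrac18\lambda|s|\big)\,e^{-isH_0}g(H_0/\lambda)\,1(\mathcal A\ge10\varrho\lambda)\big\|\le C_N(\lambda|s|)^{-N}.\tag{B2}$$

### 2. Localization

The operator $\mathcal A$ is diagonalized by the Fourier transform in $\log r$. Let $c$ be smooth, with compact support away from the origin. By non-stationary phase, the spectral density of $c(x)e^{i\lambda\eta\cdot x}$ at a point $y$ is $O((\lambda+|y|)^{-\infty})$, provided that $y/\lambda$ stays away from the values of $-\sigma x\cdot\eta$ on ${\rm supp}\,c$.

Let $\vartheta(x)$ be smooth, equal to 0 for $r\le\varrho$ and to 1 for $r\ge2\varrho$. Then $q=[H_0,\vartheta]$ is multiplication by a matrix supported in $\varrho\le r\le2\varrho$.

Take a real $\tilde g\in C_c^\infty(I_\sigma)$ equal to one on ${\rm supp}\,g$. By the semiclassical functional calculus [23], $\tilde g(H_0/\lambda)q^*$ is a pseudo-differential operator with small parameter $1/\lambda$. Its symbol is supported in $\{\varrho\le r\le2\varrho,\ |\eta|\le4\}$, up to a remainder which is $O(\lambda^{-\infty})$ from $L^2$ to Schwartz space. On that set $|x\cdot\eta|\le8\varrho$. Applying the previous paragraph and taking adjoints gives
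$$\|q\,\tilde g(H_0/\lambda)\,1(\mathcal A\ge y)\|\le C_Ny^{-N}\qquad(y\ge10\varrho\lambda).$$
Use this with $y=10\varrho\lambda+\frac18\lambda|s|$, and use (B2) for the complementary spectral subspace of $\mathcal A$. The result is
$$\|q\,e^{-isH_0}g(H_0/\lambda)\,1(\mathcal A\ge10\varrho\lambda)\|\le C_N(\lambda|s|)^{-N}\qquad(s\le-\tfrac12).\tag{B3}$$

### 3. The wave packet

Normalize $\Gamma$ by $E_\xi=1$. Towards the past, $p_r=-\sqrt{\mathcal R}/\Delta\to-1$. So there is a point $x_0$ on $\Gamma$ with $r>2\varrho+4$ and $rp_r<-20\varrho$. By stationarity we may place it at $t=0$. The covector of $\Gamma^\sigma$ at this point is $-\sigma\,dt+\eta_0\cdot dx$, with $-\sigma x_0\cdot\eta_0>20\varrho$.

Let $(\omega,\eta)$ range over a small neighbourhood of $(\sigma,\eta_0)$; all estimates below are uniform there. Let $c$ be a test spinor supported in a ball of radius at most 1 about $x_0$, small enough that $-\sigma x\cdot\eta>15\varrho$ on it. Let $b\in C_c^\infty(-\frac12,\frac12)$. Put
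$$f_\lambda=c(x)e^{i\lambda\eta\cdot x},\qquad \phi_\lambda=\int b(t)e^{-i\lambda\omega t}e^{ith}f_\lambda\,dt\in\mathfrak h_{\rm I}.$$
For $\psi\in\mathfrak h$, the number $\langle\phi_\lambda,\Pi\psi\rangle$ is a localized Fourier transform of $\Pi\psi$ at the covector $\lambda(-\omega\,dt+\eta\cdot dx)$. By (W1), it therefore suffices to prove that
$$\|T_1\phi_\lambda\|=O(\lambda^{-\infty}).\tag{B4}$$

By finite propagation speed, $\phi_\lambda=\hat b(\lambda\omega-H_0)f_\lambda$. For the same reason, $e^{-isH_0}\phi_\lambda$ is supported in $r>2\varrho$ when $|s|\le1$.

Choose $g=1$ on a neighbourhood of the range of $\omega$, and define
$$\phi'_\lambda=\hat b(\lambda\omega-H_0)\,g(H_0/\lambda)\,1(\mathcal A\ge10\varrho\lambda)f_\lambda .$$
Then $\|\phi'_\lambda-\phi_\lambda\|=O(\lambda^{-\infty})$, by the rapid decay of $\hat b$ and the localization of $f_\lambda$ established above.

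Consequently $\|qe^{-isH_0}\phi'_\lambda\|=O(\lambda^{-\infty})$ for $-1\le s\le0$. For $s\le-1$, writing $\hat b$ as an integral over $|t|<\frac12$ and using (B3) bounds the same norm by $C_N(\lambda|s|)^{-N}$.

Since $h\vartheta=H_0\vartheta$, Duhamel's formula gives
$$\|e^{-ith}\vartheta\phi'_\lambda-\vartheta e^{-itH_0}\phi'_\lambda\|\le\int_{-\infty}^0\|qe^{-isH_0}\phi'_\lambda\|\,ds=O(\lambda^{-\infty})$$
for all $t\le0$. Also $\vartheta\phi'_\lambda=\phi_\lambda+O(\lambda^{-\infty})$. Hence the norm of $e^{-ith}\phi_\lambda$ in the region $r\le\varrho$ is $O(\lambda^{-\infty})$, uniformly for $t\le0$.

Finally, let $w\in C_c^\infty(\mathcal H^-)$. By (2.3), the solution $T_1^*w$ is supported in $J^+({\rm supp}\,w)$ within region I. The set $J^+({\rm supp}\,w)\cap J^-(S_0)$ is compact, so $t$ is bounded below on its part in region I with $r\ge\varrho$. On a sufficiently early slice of constant $t$, the solution $T_1^*w$ is therefore supported in $r<\varrho$. Evaluating the inner product on that slice gives
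$$|\langle w,T_1\phi_\lambda\rangle|=|\langle T_1^*w,\phi_\lambda\rangle|\le C_N\lambda^{-N}\|w\|,$$
with $C_N$ independent of $w$. Since $T_1\phi_\lambda$ is supported in $\mathcal H^-$, this proves (B4), and with it Proposition 6. $\blacksquare$

## REFERENCES

[1] M. Casals, S. R. Dolan, B. C. Nolan, A. C. Ottewill and E. Winstanley, Phys. Rev. D **87**, 064027 (2013), arXiv:1207.7089.

[2] M. J. Radzikowski, Commun. Math. Phys. **179**, 529 (1996).

[3] H. Sahlmann and R. Verch, Rev. Math. Phys. **13**, 1203 (2001).

[4] B. S. Kay and R. M. Wald, Phys. Rep. **207**, 49 (1991).

[5] B. S. Kay, J. Math. Phys. **34**, 4519 (1993).

[6] K. Sanders, arXiv:1310.5537.

[7] C. Gérard, arXiv:1806.07645.

[8] C. Gérard, D. Häfner and M. Wrochna, arXiv:2008.10995.

[9] D. Häfner and C. Klein, arXiv:2403.09261.

[10] D. Häfner and C. Klein, arXiv:2602.09796.

[11] D. Häfner, *Creation of fermions by rotating charged black holes*, Mém. Soc. Math. Fr. **117** (2009).

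[12] N. Pinamonti, K. Sanders and R. Verch, arXiv:1806.02124.

[13] B. O'Neill, *The Geometry of Kerr Black Holes* (A K Peters, 1995), Chaps. 3 and 4.

[14] A. Strohmaier, R. Verch and M. Wollenberg, J. Math. Phys. **43**, 5514 (2002), Proposition 6.1.

[15] J. J. Duistermaat and L. Hörmander, Acta Math. **128**, 183 (1972); N. Dencker, J. Funct. Anal. **46**, 351 (1982).

[16] R. G. Douglas, Proc. Amer. Math. Soc. **17**, 413 (1966).

[17] W. Israel, Phys. Lett. A **57**, 107 (1976).

[18] H. Sahlmann and R. Verch, Commun. Math. Phys. **214**, 705 (2000).

[19] K. Fredenhagen and R. Haag, Commun. Math. Phys. **127**, 273 (1990).

[20] S. E. Gralla, M. Mizuno and S. Salamat, arXiv:2612.17146.

[21] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 8.6.

[22] W. Hunziker, I. M. Sigal and A. Soffer, *Minimal escape velocities*, arXiv:math-ph/0002013.

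[23] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chap. 8.
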